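# A short proof of the Haus–Bambusi trichotomy for a satellite with internal friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haus and Bambusi proved that an elastic body with internal friction, moving in the field of a point mass, has an unbounded orbit, falls on the planet, or is captured in synchronous resonance. We give a simpler proof under the same hypotheses. The main step is to classify the motions that dissipate no energy. We reduce it to one observation: the fields of two point masses at different places cannot differ by an affine map, because an affine map has no singularity.

## 1. Previous work and what is new

The theorem is due to Haus and Bambusi [HB, Theorem 2.15]; see also Haus's thesis [H]. Related work treats approximate models. Synchronization in the quadrupole approximation is studied in [BH] and [RR], and point masses with a tidal friction law in [LR]. I know of no proof of the theorem other than that of Haus and Bambusi. All numbering and comparisons below refer to the arXiv version of [HB]; I have not compared the full texts of the journal version or the thesis.

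Their proof uses LaSalle's invariance principle [L] to reduce the theorem to a classification of non-dissipating motions. That classification is the core of their paper. Once the body is known to be rigid, they proceed as follows.

1. They differentiate the equation of motion once in time and twice in space. Using analyticity, they deduce that the third derivatives of the planet's potential are constant in the body frame (Lemma 3.9).
2. They compute three of these derivatives, choose an adapted frame, and solve the resulting nonlinear equations by a continuity argument. This shows that the planet is at rest in the body frame (Lemma 3.10).
3. They return to the differentiated equation to show that the angular velocity is constant (Lemma 3.11).

**What is new** is the proof of Proposition 2, which replaces these three lemmas. We subtract the equations of motion at two times and continue the resulting identity analytically *up to the planet*. The singularity there shows at once that the planet has not moved in the body frame. The same identity then gives the angular velocity.

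The equation of motion is never differentiated, no derivative of the gravitational field is computed, and there is no nonlinear system to solve. The argument does not use the explicit form of Newton's law, so it also classifies the non-dissipating motions around a non-spherical planet (Section 4.2).

The use of LaSalle's principle, of the body frame, of analyticity, and of the connectedness of limit sets is taken from [HB]. Lemma 1 is classical [C, §1.8]. Locating a point source from the singularity of its continued field is a familiar idea in potential theory. No result of [HB] is used, and both Lemma 1 and the invariance argument are proved here. The whole proof is Section 3.

## 2. Setting and statement

### The model

The setting is that of [HB]. The reference body $B\subset\mathbb R^3$ is a bounded connected open set with smooth boundary and density $\rho>0$. Configurations $\zeta:B\to\mathbb R^3$ belong to a Banach space $Q$ of sufficiently smooth maps, continuously embedded in $C^2(\overline B)$.

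A *state* is a pair $(\zeta,v)\in Q\times Q$. It is *regular* if $\det D\zeta>0$ and $\operatorname{dist}(\zeta(B),0)>0$. The Cauchy–Green tensor is $C=(D\zeta)^TD\zeta$.

The planet is fixed at the origin, and its field is
$$f(\chi)=-kM\,\frac{\chi}{|\chi|^3}.$$
The stored energy satisfies $W(x,RX)=W(x,X)$ for $R\in SO(3)$. Hence the elastic stress $P=\partial W/\partial X$ satisfies $P(x,RX)=RP(x,X)$. The acceleration due to elasticity and self-gravity is
$$F(\zeta)(x)=\frac{\operatorname{Div}P(x,D\zeta)}{\rho(x)}-k\int_B\rho(x')\,\frac{\zeta(x)-\zeta(x')}{|\zeta(x)-\zeta(x')|^3}\,dx'.$$
For $R\in SO(3)$ and $p\in\mathbb R^3$, these formulas give
$$f(R\chi)=Rf(\chi),\qquad F\big(R(\zeta-p)\big)=RF(\zeta).\tag{1}$$

With $G$ denoting the internal friction, the equations of motion are
$$\ddot\zeta=f(\zeta)+F(\zeta)-\rho^{-1}G(\zeta,\dot\zeta)\ \text{ in }B,\qquad P(x,D\zeta)\,n=0\ \text{ on }\partial B.\tag{2}$$
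Solutions $y=(\zeta,\dot\zeta)$ are classical. They are $C^2$ in time for $t>0$ and continuous at $t=0$. A solution is *impacting* if $\inf_t\operatorname{dist}(\zeta(B,t),0)=0$, and *bounded* if $\sup_{x,t}|\zeta(x,t)|<\infty$.

The energy and angular momentum are
$$H=\tfrac12\int_B\rho|v|^2+U(\zeta),\qquad L=\int_B\rho\,\zeta\times v.$$
Both are smooth on regular states. Here $U$ is the sum of the gravitational, self-gravitational and elastic energies. Under the boundary condition it satisfies
$$dU(\zeta)h=-\int_B\rho\,\big(f(\zeta)+F(\zeta)\big)\cdot h .$$

### Hypotheses

The following is Assumption 1 of [HB].

- **(H1)** The Cauchy problem is locally well posed for regular data: solutions exist, are unique, and depend continuously on the data.
- **(H2)** A non-impacting solution exists for all $t>0$ and keeps $\det D\zeta>0$.
- **(H3)** If such a solution is bounded, then for every increasing sequence $t_n$, a subsequence of $y(t_n)$ converges to a regular state.
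- **(H4)** $L$ is conserved, and $\dot H\le0$, with equality exactly when $\dot C=0$.

As in [HB], internal friction acts only while the body deforms:

- **(H5)** $G=0$ along every motion with $\dot C\equiv0$.

Haus and Bambusi treat (H5) as an evident property of the model. They state it without proof in Remark 3.6, and their argument depends on it. For completeness, Section 4.1 derives it from (H4) for a continuous internal force.

### Synchronous orbits and nondegeneracy

A *synchronous orbit* is a solution of (2) of the form
$$\zeta(t)=e^{t\Omega}\eta,$$
where $\Omega$ is a constant skew matrix. We write $\Omega\chi=\omega\times\chi$. The body then rotates rigidly and uniformly about an axis through the planet. Its barycenter moves on a circle, possibly reduced to a point, and it always shows the same face to the planet.

Such a motion dissipates no energy. By (1) and (H5), equation (2) for it is equivalent to the boundary condition on $\eta$ together with
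$$\Omega^2\eta=f(\eta)+F(\eta).\tag{3}$$
In particular, if it solves (2) on some time interval, it solves (2) for all time.

Fix $L_0\in\mathbb R^3$ and let $K=\{R\in SO(3):RL_0=L_0\}$. A *relative equilibrium* with angular momentum $L_0$ is a class $Kz$, where $z$ is a critical point of $H$ on $\{L=L_0\}$. Equivalently, it is a critical point of the reduced Hamiltonian on $\{L=L_0\}/K$.

A number $\ell$ is *nondegenerate* if, for $|L_0|=\ell$, the relative equilibria form a discrete subspace of $\{L=L_0\}/K$. These are Definitions 2.9, 2.10 and 2.13 of [HB].

**Theorem (Haus–Bambusi).** *Let $y$ be a solution of (2) with angular momentum $L_0$, and suppose that $\ell=|L_0|$ is nondegenerate. Then one of the following holds.*

1. *The solution is unbounded.*
2. *The solution impacts the planet.*
3. *There is a synchronous orbit $z(t)=e^{t\Omega}z$ such that $Kz$ is a relative equilibrium with angular momentum $L_0$ and*
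$$\operatorname{dist}(y(t),Kz)\to0\qquad(t\to\infty).$$

*In case 3, if $\ell\neq0$, then $Kz$ is exactly the trajectory $\{z(t):t\in\mathbb R\}$. If $\ell=0$, then $z$ is a state of rest, and the relative equilibrium $Kz$ is that state up to rotation.*

## 3. Proof

**Lemma 1 (classical).** *Let $\xi,\zeta:B\to\mathbb R^3$ be $C^2$ maps with positive Jacobian determinant and the same Cauchy–Green tensor. Then*
$$R=D\zeta\,(D\xi)^{-1}\in SO(3)\qquad\text{and}\qquad p=\xi-R^T\zeta$$
*are constant on $B$. Thus $\zeta=R(\xi-p)$.*

*Proof.* Locally $\zeta=\phi\circ\xi$, where $\partial_j\phi\cdot\partial_k\phi=\delta_{jk}$. So $T_{ijk}=\partial_i\partial_j\phi\cdot\partial_k\phi$ is skew in $j,k$ and symmetric in $i,j$. A cyclic shift of the indices therefore changes its sign, and three shifts give $T=0$. Hence $\phi$ is an affine isometry. So $R$ and $p$ are locally constant, and $B$ is connected. ∎

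**Proposition 2.** *Let $\zeta$ solve (2) on an open time interval, with regular states and $\dot C\equiv0$. Then $\zeta$ is a synchronous orbit.*

*Proof.* Fix a time $s$ and put $\xi=\zeta(s)$. By Lemma 1,
$$\zeta(t)=R(t)\big(\xi-p(t)\big),\qquad R(s)=I,\quad p(s)=0.$$
The formulas in the lemma show that $R$ and $p$ are $C^2$ in $t$. The point $p(t)$ is the position of the planet in the body frame.

Multiply (2) by $R^T$. By (1) and (H5),
$$A(t)\xi+a(t)=f\big(\xi-p(t)\big)+F(\xi),$$
where $A=R^T\ddot R$ and $a=-R^T\frac{d^2}{dt^2}(Rp)$. Subtract the same equation at time $s$. The term $F(\xi)$ cancels, leaving
$$f\big(\chi-p(t)\big)-f(\chi)=\big(A(t)-A(s)\big)\chi+a(t)-a(s)\tag{4}$$
for all $\chi$ in the nonempty open set $\xi(B)$.

Both sides of (4) are real analytic in $\chi$ on the connected set $\mathbb R^3\setminus\{0,p(t)\}$, so (4) holds on all of that set. If $p(t)\ne0$, then as $\chi\to0$ the left side is unbounded while the right side is bounded. Hence $p(t)=0$. The left side of (4) now vanishes identically, so $A(t)=A(s)$.

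Put $\Omega=R^T\dot R$, which is skew. Then $A=\dot\Omega+\Omega^2$. The skew part $\dot\Omega$ and the symmetric part $\Omega^2$ of this constant matrix are both constant. Thus $\Omega$ is affine in $t$, and $|\Omega|^2=-\operatorname{tr}\Omega^2$ is constant. Therefore
$$0=\frac{d^2}{dt^2}|\Omega|^2=2|\dot\Omega|^2 .$$
So $\Omega$ is constant and $\zeta(t)=e^{(t-s)\Omega}\xi$. ∎

*Proof of the theorem.* Suppose that $y$ is bounded and non-impacting. By (H2) and (H3), its limit set
$$\Gamma=\bigcap_{n\ge1}\overline{y([n,\infty))}$$
is a nested intersection of nonempty compact connected sets. So $\Gamma$ is nonempty and connected. By (H3), it consists of regular states and $\operatorname{dist}(y(t),\Gamma)\to0$. By (H4), $L=L_0$ on $\Gamma$, and $H$ takes on $\Gamma$ the single value $\lim_{t\to\infty}H(y(t))$.

*Every point of $\Gamma$ lies on a synchronous orbit.* Let $z=\lim y(t_n)$ with $t_n\to\infty$, and let $z(t)$ be the solution starting at $z$. By (H1), for small $t>0$,
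$$z(t)=\lim_n y(t_n+t)\in\Gamma .$$
Hence $H(z(t))$ is constant, and (H4) gives $\dot C\equiv0$. By Proposition 2 and continuity at $t=0$, we have $z(t)=e^{t\Omega}z$, where $z=(\eta,v)$ and $v=\omega\times\eta$.

*Its class is a relative equilibrium.* By (3), $f(\eta)+F(\eta)=\omega\times v$. So for every variation $(h,w)$,
$$dH(z)(h,w)=\int_B\rho\,\big((\omega\times\eta)\cdot w-(\omega\times v)\cdot h\big)=\omega\cdot dL(z)(h,w).$$
Thus $z$ is a critical point of $H$ on $\{L=L_0\}$.

*Only one class occurs.* The image of $\Gamma$ in $\{L=L_0\}/K$ is connected. By nondegeneracy it lies in a discrete subspace, so it is a single point. Hence $\Gamma\subset Kz$, and $\operatorname{dist}(y(t),Kz)\to0$.

Finally, we identify $Kz$. If $L_0\ne0$, then $\omega\ne0$, and conservation of $L$ gives $e^{t\Omega}L_0=L_0$. So $K=\{e^{t\Omega}:t\in\mathbb R\}$, and $Kz$ is the trajectory of $z$. If $L_0=0$, then $\int_B\rho|v|^2=\omega\cdot L_0=0$, so $z$ is a state of rest. ∎

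Without nondegeneracy, the same proof shows that every bounded non-impacting solution approaches the set of synchronous orbits with its angular momentum.

## 4. Two complements

Neither is needed for the proof above.

### 4.1 Internal friction satisfies (H5)

Suppose that $Q$ is dense in $L^2$, as $H^s$ is, and that $G$ is a continuous map from regular states to $L^2$. Suppose also that $G$ is *internal*, meaning that $\int_BG=0$. This holds when $G$ is the divergence of a stress with no traction on $\partial B$. We show that (H1) and (H4) imply (H5).

Write $\langle\cdot,\cdot\rangle$ for the $L^2$ product. Along solutions,
$$\dot H=-\langle G,\dot\zeta\rangle,\qquad \dot L=-\int_B\zeta\times G.$$
Every regular state is an initial datum. So (H4) and continuity give, at every regular state,
$$\langle G(\zeta,v),v\rangle\ge0,\qquad\int_B\zeta\times G(\zeta,v)=0.$$
Since also $\int_BG=0$, the force $G(\zeta,v)$ is orthogonal to every rigid velocity field $r=b+\sigma\times\zeta$, with $b,\sigma\in\mathbb R^3$.

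By Lemma 1, the velocity of a motion with $\dot C\equiv0$ is such a field $r$. For $w\in Q$ and real $\varepsilon$,
$$0\le\langle G(\zeta,r+\varepsilon w),\,r+\varepsilon w\rangle=\varepsilon\,\langle G(\zeta,r+\varepsilon w),\,w\rangle .$$
Divide by $\varepsilon$ and let $\varepsilon\to0$ from each side. This gives $\langle G(\zeta,r),w\rangle=0$ for all $w\in Q$, so $G(\zeta,r)=0$.

### 4.2 Non-spherical planets

**Proposition 3.** *Proposition 2 holds for any real-analytic field $f$ on $\mathbb R^3\setminus\{0\}$ that is unbounded near $0$ and tends to $0$ at infinity. Moreover, the rotations $e^{t\Omega}$ are symmetries of $f$.*

*Proof.* Without rotational symmetry of $f$, the left side of (4) becomes
$$R(t)^Tf\big(R(t)(\chi-p(t))\big)-f(\chi).$$
Continue the identity analytically as before. Letting $\chi\to0$ gives $p(t)=0$. Letting $|\chi|\to\infty$ shows that the affine right side is zero. Hence $A$ is constant and $f(R(t)\chi)=R(t)f(\chi)$. The last paragraph of the proof of Proposition 2 is unchanged. ∎

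This covers, for example, the field of a fixed planet given by any finite multipole expansion with nonzero mass.
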